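\documentclass[11pt, twoside, letterpaper]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\bra}[1]{\left[#1\right]}
\newcommand{\pare}[1]{\left(#1\right)}
\newcommand{\Real}{\mathbb R}
\newcommand{\prob}{\mathbb P}
\newcommand{\expec}{\mathbb E}
\newcommand{\indic}{\mathbb I}
\newcommand{\F}{\mathcal F}
\newcommand{\Mz}{\mathcal M_0}
\newcommand{\Lc}{\mathcal L_0}
\newcommand{\rl}{\rho_L}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\dfn}{\,:=\,}
\newcommand{\such}{\ | \ }
\newcommand{\tir}{t \in \Real_+}
\newcommand{\cadlag}{c\`adl\`ag}

\begin{document}

\title[Honest times that avoid all stopping times]{An elementary proof of the characterisation of honest times that avoid all stopping times}
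\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kardaras proved that the honest times which avoid all stopping times are precisely the times of maximum of those nonnegative local martingales that vanish at infinity, have a continuous running supremum, and never jump away from it. We give a shorter proof of the full theorem, which uses no stochastic integration, no section or projection theorem, and no previously known property of honest times. Beyond basic martingale theory it needs only the Doob--Meyer theorem, and we show that this too can be replaced by a short direct argument.
\end{abstract}

\maketitle

\section{The Characterisation Theorem}

\subsection{Honesty and avoidance of stopping times}

We work on a probability space $(\Omega, \F, \prob)$ with a filtration $(\F_t)_{\tir}$ that satisfies the usual conditions and generates $\F$. Local martingales are taken to be \cadlag, and relations between random variables or processes are understood outside a $\prob$-null set. For a \cadlag\ process $X$, we write $X^*_t \dfn \sup_{s \leq t} X_s$, $X_{0-} \dfn X_0$, $\Delta X \dfn X - X_-$ and $X^\tau \dfn X_{\tau \wedge \cdot}$, as well as $X_\infty \dfn \lim_{t \to \infty} X_t$ when the limit exists. Stopping times may take the value $\infty$.

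\begin{defn} \label{defn: honest}
Let $\rho$ be a \textsl{random time}, that is, a random variable with values in $[0, \infty]$. It is \textsl{honest} if, for each $\tir$, it agrees on $\set{\rho \leq t}$ with some $\F_t$-measurable random variable $R_t$. It \textsl{avoids all stopping times} if $\prob[\rho = \tau] = 0$ for every stopping time $\tau$.
\end{defn}

Honest times are an abstract form of last passage times. Their classical theory, and their role in the enlargement of filtrations, can be found in \cite{Az}, \cite{Jeu} and \cite[Chapter XX]{DMM}; for a survey, see \cite{Nik}.

\subsection{The classes $\Mz$ and $\Lc$}

Following \cite{Kar}, write $L \in \Mz$ if $L$ is a nonnegative local martingale with $L_0 = 1$, $L_\infty = 0$ and $L^*$ continuous. For such $L$, set
\[
\rl \dfn \sup \set{\tir \such L_{t-} = L^*_{t-}}.
\]
Write $L \in \Lc$ if, in addition, $\Delta L = 0$ on $\set{L_- = L^*_-}$.

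For $L \in \Mz$ one has $L^*_- = L^*$. The set of times defining $\rl$ contains $0$, is bounded because $L_\infty = 0$ and $L^* \geq 1$, and contains its supremum by left-continuity. Thus
\begin{equation} \label{eq: attained}
\rl < \infty \quad \text{and} \quad L_{\rl -} = L^*_{\rl}.
\end{equation}

\subsection{The theorem}

Our purpose is to give a simple proof of \cite[Theorem 1.2]{Kar}, which reads as follows.

\begin{thm}[Kardaras] \label{thm: main}
The following conditions on a random time $\rho$ are equivalent:
\begin{enumerate}
\item $\rho$ is honest and avoids all stopping times.
\item There exists $L \in \Lc$ with $\rho = \rl$.
\end{enumerate}
Moreover, any $L$ as in \emph{(2)} satisfies $L_{\rho-} = L_\rho = L^*_\infty$, and $\prob[\rho > t \such \F_t] = L_t / L^*_t$ for all $\tir$.
\end{thm}

The proof occupies Section \ref{sec: proof}. Section \ref{sec: direct} is an optional supplement, which removes the one appeal to the Doob--Meyer theorem. In the remarks below, $Z$ is the Az\'ema supermartingale $Z_t = \prob[\rho > t \such \F_t]$, and $A$ is the increasing process in its Doob--Meyer decomposition.

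\begin{rem}[Earlier proofs]
The substantial implication is $(1) \Rightarrow (2)$. When all martingales are continuous it is due to Nikeghbali and Yor \cite[Theorem 4.1]{NY}, who use It\^o's formula and Skorokhod's reflection lemma. A version for general filtrations, with $L \in \Mz$, was derived in \cite[Theorem 3.2]{NP} from the theory of processes of class $(\Sigma)$. The proof in \cite{Kar} obtains $Z_\rho = 1$ from the optional section theorem, constructs a multiplicative decomposition of $Z$ up to and beyond its first zero, and then finds the law of $L_\rho$ by a change of time. Acciaio and Penner \cite{AP} treat the whole class $\Mz$ along similar lines.

The most direct arguments known to us are contained in the more general works of Song \cite{Song} and Li \cite{Li}. Both quote from the general theory of honest times the fact that, in the present case, $\mathrm d A$ is carried by $\set{Z = 1}$. Song then obtains $L$ from a stochastic differential equation and Skorokhod's lemma. Li, whose argument is the closest to ours, sets $L = Z e^A$, applies It\^o's formula, and identifies $L^*$ through the last visits of $Z$ to $1$.
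\end{rem}

\begin{rem}[The present proof]
We need neither $Z_\rho = 1$ nor the description of the support of $\mathrm d A$. Honesty is used once, to write down a stopping time in terms of countably many of the variables $R_t$; this shows that $A$ is constant after $\rho$. From that one fact, the local martingale property of $Z e^A$ follows by a one-line computation of expectations, and its running supremum is read off at the passage times of $A$.

Several ingredients are borrowed. The formula $L = Z e^A$ appears in \cite{NY} and \cite{Li}. The equality $A_\infty = A_\rho$ is due to Az\'ema \cite{Az} (see \cite[Theorem 8.15]{Nik}), and \eqref{eq: one line} is a variant of the classical calculation showing that $A_\infty$ is exponentially distributed. The stopping times $D_s$ of Lemma \ref{lem: return} are an elementary substitute for the return times to a random set used in \cite[Chapter XX]{DMM}. Lemma \ref{lem: Doob} is a form of Doob's maximal identity, as in \cite[Section 2]{NY}. Lemma \ref{lem: avoid} merges two arguments of \cite{Kar}, and the final comparison of the laws of $\rho$ and $\rl$ also comes from there. What we believe to be new is the short route from Definition \ref{defn: honest} to these statements, and the construction in Section \ref{sec: direct}.
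\end{rem}

\begin{rem}
A classical example may help to fix ideas. Let $W$ be a Brownian motion, $T$ its exit time from $(-1,1)$, and $\rho$ its last zero before $T$. Then $Z = 1 - |W^T|$, and $A$ is the local time of $W^T$ at zero. The time $D_s$ is the first return of $W^T$ to zero after $s$, and is infinite if there is no return.
\end{rem}

\section{Proof of Theorem \ref{thm: main}} \label{sec: proof}

The regularisation, convergence and optional sampling theorems for supermartingales \cite[Section 1.3]{KS} are used freely, as are two simple facts. First, a bounded \cadlag\ adapted process with the same expectation at all stopping times is a martingale. Second, the jumps of a \cadlag\ adapted process occur at countably many stopping times, namely the successive times of jumps larger than $1/n$ in absolute value, for $n \geq 1$.

\subsection{The time of maximum}

\begin{lem} \label{lem: Doob}
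Let $L \in \Mz$. Then $\rl = \min \set{\tir \such L^*_t = L^*_\infty}$, and $\prob[\rl > \tau \such \F_\tau] = L_\tau / L^*_\tau$ for every stopping time $\tau$.
\end{lem}

\begin{proof}
The minimum exists because $L^*$ is continuous and eventually constant; call it $\gamma$. For $t < \gamma$ we have $L^*_t < L^*_\gamma = L^*_{\gamma-}$, so that $\sup_{u \in [t, \gamma)} L_u = L^*_\gamma$. Hence $L_{\gamma-} = L^*_\gamma$, and $\gamma \leq \rl$.

For $c \in (0,1]$, let $\sigma_c \dfn \inf \set{t \geq \tau \such L_t > c L^*_\tau}$. Continuity of $L^*$ gives $L \leq L^*_\tau$ on $[0, \sigma_c]$, so the local martingale $(L^{\sigma_c} - L^\tau) / L^*_\tau$ is bounded. Furthermore, $L_{\sigma_c} / L^*_\tau$ lies in $[c,1]$ if $\sigma_c < \infty$, and vanishes otherwise. By optional sampling,
\[
c \, \prob[\sigma_c < \infty \such \F_\tau] \leq L_\tau / L^*_\tau = \prob[\sigma_1 < \infty \such \F_\tau].
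\]
For $c < 1$, \eqref{eq: attained} gives $\set{\sigma_1 < \infty} = \set{\gamma > \tau} \subseteq \set{\rl > \tau} \subseteq \set{\sigma_c < \infty}$. Letting $c \uparrow 1$, we find that $\set{\gamma > \tau}$ and $\set{\rl > \tau}$ differ by a null set and have conditional probability $L_\tau / L^*_\tau$. Rational constants $\tau$ now yield $\rl = \gamma$.
\end{proof}

\begin{lem} \label{lem: avoid}
Let $L \in \Mz$. Then $\rl$ avoids all stopping times if and only if $L \in \Lc$.
\end{lem}

\begin{proof}
For a stopping time $\tau$, let $B \dfn \set{\tau < \infty, \, L_{\tau-} = L^*_\tau} \in \F_\tau$. By \eqref{eq: attained} and the definition of $\rl$, we have $\set{\rl = \tau} = B \cap \set{\rl \leq \tau}$. Lemma \ref{lem: Doob} then gives
\[
\prob[\rl = \tau] = \expec \bra{\indic_B \pare{1 - L_\tau / L^*_\tau}} = \expec \bra{\indic_B \, |\Delta L_\tau| / L^*_\tau}.
\]
As the jumps of $L$ occur at countably many stopping times, the right-hand side vanishes for every $\tau$ exactly when $L \in \Lc$.
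\end{proof}

\subsection{Proof of $(2) \Rightarrow (1)$ and of the final assertions}

Let $\rho = \rl$ with $L \in \Lc$. By Lemma \ref{lem: Doob}, $\rho$ agrees on $\set{\rho \leq t}$ with the $\F_t$-measurable variable $\min \set{s \leq t \such L^*_s = L^*_t}$, so it is honest. By Lemma \ref{lem: avoid}, it avoids all stopping times. The formula for $\prob[\rho > t \such \F_t]$ and the equality $L^*_\rho = L^*_\infty$ are contained in Lemma \ref{lem: Doob}. Finally, \eqref{eq: attained} and the definition of $\Lc$ give $L_\rho = L_{\rho-} = L^*_\rho$.

\subsection{Proof of $(1) \Rightarrow (2)$} \label{subsec: main}

Let $\rho$ be honest and avoid all stopping times; in particular, $0 < \rho < \infty$. Let $Z$ be the \cadlag\ supermartingale with $Z_t = \prob[\rho > t \such \F_t]$, so that $Z_0 = 1$ and $Z_\infty = 0$. Approximation from above by stopping times with countably many values shows that
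\begin{equation} \label{eq: Z}
Z_\tau = \prob[\rho > \tau \such \F_\tau] \quad \text{for every stopping time } \tau.
\end{equation}

We use the Doob--Meyer theorem in the following form \cite[Chapter 1, Theorems 4.10 and 4.14]: \emph{if $X$ is a bounded \cadlag\ supermartingale, and $\expec[X_{\tau_n}] \to \expec[X_\tau]$ whenever stopping times $\tau_n$ increase to a bounded limit $\tau$, then $X + A$ is a martingale for some continuous, nondecreasing, adapted process $A$ with $A_0 = 0$.} It applies to $X = Z$, because $\lim_n \prob[\rho > \tau_n]$ lies between $\prob[\rho > \tau]$ and $\prob[\rho \geq \tau]$, which are equal. The resulting process $A$ satisfies $\expec[A_\infty] = 1$ and
\begin{equation} \label{eq: comp}
\expec[V_\rho] = \expec \bra{\int_0^\infty V_t \ud A_t} \quad \text{for all bounded, left-continuous, adapted } V.
\end{equation}
Indeed, for $V = \xi \indic_{(s,t]}$ with $\xi$ bounded and $\F_s$-measurable, both sides equal $\expec[\xi (Z_s - Z_t)]$; and a general $V$ is the bounded pointwise limit on $(0, \infty)$ of $\sum_{k \geq 0} V_{k/n} \indic_{(k/n, (k+1)/n]}$.

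The next lemma is the only place where honesty enters. It says that, if $\rho$ has not occurred by time $s$, then this becomes known strictly before $\rho$.

\begin{lem} \label{lem: return}
For each $s \in \Real_+$, there is a stopping time $D_s \geq s$ such that $D_s = \infty$ on $\set{\rho \leq s}$ and $D_s < \rho$ on $\set{\rho > s}$.
\end{lem}

\begin{proof}
With $R_q$ as in Definition \ref{defn: honest}, set
\[
D_s \dfn \inf \set{q \in \mathbb Q \such q > s, \ R_q > s}.
\]
Since $\set{D_s < t} = \bigcup_{q \in \mathbb Q \cap (s,t)} \set{R_q > s} \in \F_t$, this is a stopping time. Recall that $R_q = \rho$ for all rational $q > \rho$. Hence $D_s = \infty$ if $\rho \leq s$, and $D_s \leq \rho$ if $\rho > s$. The last inequality is strict because $\rho$ avoids $D_s$.
\end{proof}

Taking $V = \indic_{(s, D_s]}$ in \eqref{eq: comp} gives $\expec[A_{D_s} - A_s] = \prob[s < \rho \leq D_s] = 0$. Thus $A_\infty = A_s$ on $\set{\rho \leq s}$. Letting $s$ decrease to $\rho$ through the rationals, we obtain
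\begin{equation} \label{eq: stopped}
A_\infty = A_\rho.
\end{equation}

\begin{lem} \label{lem: L}
The process $L \dfn Z e^A$ belongs to $\Mz$, and $L^* = e^A$.
\end{lem}

\begin{proof}
Clearly $0 \leq L \leq e^A$, $L_0 = 1$ and $L_\infty = 0$. For $a \geq 0$, let $T_a \dfn \inf \set{\tir \such A_t > a}$. For any stopping time $\tau \leq T_a$, we use \eqref{eq: Z}, then \eqref{eq: stopped}, and then \eqref{eq: comp} with $V = e^A \indic_{[0, \tau]}$, to get
\begin{equation} \label{eq: one line}
\expec[L_\tau]
= \expec \bra{e^{A_\tau} \indic_{\set{\rho > \tau}}}
= \expec \bra{e^{A_\tau} - e^{A_\rho} \indic_{\set{\rho \leq \tau}}}
= \expec \bra{e^{A_\tau} - \int_0^\tau e^{A_t} \ud A_t} = 1.
\end{equation}
Therefore, the bounded process $L^{T_a}$ is a martingale. Since $T_a = \infty$ once $a \geq A_\infty$, $L$ is a local martingale.

On the event $\set{T_a < \infty} \in \F_{T_a}$ we have $A_{T_a} = a < A_\infty = A_\rho$, and hence $T_a < \rho$. By \eqref{eq: Z}, $Z_{T_a} = 1$ and $L_{T_a} = e^a$ on this event. So $A_t > a$ implies $L^*_t \geq e^a$, simultaneously for all $t$ and all rational $a \geq 0$. Together with $1 \leq L^* \leq e^A$, this shows that $L^* = e^A$, which is continuous.
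\end{proof}

By Lemmas \ref{lem: Doob} and \ref{lem: L}, $\rl$ is the first time at which $A$ equals $A_\infty$, so \eqref{eq: stopped} gives $\rl \leq \rho$. The two times have the same law, since
\[
\prob[\rl > t] = \expec[L_t / L^*_t] = \expec[Z_t] = \prob[\rho > t], \quad \tir.
\]
Hence $\rl = \rho$. In particular, $\rl$ avoids all stopping times, and $L \in \Lc$ by Lemma \ref{lem: avoid}. This completes the proof of Theorem \ref{thm: main}. \qed

\section{Dispensing with the Doob--Meyer Theorem} \label{sec: direct}

Keep $\rho$ and $Z$ as in \S \ref{subsec: main}. We construct $A$ directly from \eqref{eq: Z} and Lemma \ref{lem: return}, neither of which depends on it. The only further tools are Doob's $L^2$ inequality and the fact that, for a bounded sequence $(x_n)$ in a Hilbert space, some sequence $y_n \in \operatorname{conv} \set{x_n, x_{n+1}, \ldots}$ converges. This way of passing to the limit is taken from \cite{BSV}, where that fact is proved in \S 2.1. Our approximating processes are different, and are chosen so that their jumps can be read off.

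\begin{lem}
There is a continuous, nondecreasing, adapted process $A$ with $A_0 = 0$ such that $Z + A$ is a martingale.
\end{lem}

\begin{proof}
Let $Y \dfn 1 - Z$. On $\set{D_s < \infty}$ we have $D_s < \rho$, and so $Y_{D_s} = 0$ by \eqref{eq: Z}. Given $n \geq 1$, put $t_k \dfn k 2^{-n}$ and $\eta_k \dfn D_{t_k} \wedge t_{k+1}$. Then $Y_{\eta_k}$ equals either $0$ or $Y_{t_{k+1}}$; in particular,
\begin{equation} \label{eq: monotone}
0 \leq Y_{\eta_k} \leq Y_{t_{k+1}}.
\end{equation}
Split $Y = M^n + A^n$, where
\[
M^n \dfn \sum_{k \geq 0} \pare{Y^{\eta_k} - Y^{t_k}}, \qquad A^n \dfn \sum_{k \geq 0} \pare{Y^{t_{k+1}} - Y^{\eta_k}}.
\]
By \eqref{eq: Z} and $\prob[t_k < \rho \leq \eta_k] = 0$, each summand of $M^n$ has mean zero at all stopping times. Thus $M^n$ is a martingale. Orthogonality of its increments and \eqref{eq: monotone} give
\[
\sup_{\tir} \expec \bra{(M^n_t)^2} = \sum_{k \geq 0} \expec \bra{Y_{\eta_k}^2 - Y_{t_k}^2} \leq \sum_{k \geq 0} \expec \bra{Y_{t_{k+1}}^2 - Y_{t_k}^2} \leq 1.
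\]
Choose convex combinations of $M^n, M^{n+1}, \ldots$ whose terminal values converge in $L^2$. By Doob's inequality, a subsequence of them converges a.s.\ uniformly on $\Real_+$ to a \cadlag\ martingale $M$. The same convex combinations of the $A^n$ converge uniformly to $A \dfn Y - M$. Then $A_0 = 0$, and $Z + A = 1 - M$ is a martingale. For dyadic $s < t$, \eqref{eq: monotone} gives $A^n_s \leq A^n_t$ for all large $n$; being \cadlag, $A$ is nondecreasing.

For continuity, it suffices to show that, for any stopping time $\tau$, a.s.\ on $\set{\tau < \infty}$ we have $\Delta A^n_\tau = 0$ for all large $n$. Now $\Delta A^n = \indic_{J_n} \Delta Y$, where $J_n \dfn \bigcup_k (\eta_k, t_{k+1}]$. So only the event $B \in \F_\tau$ that $\tau \in J_n$ for infinitely many $n$ needs attention. If $\tau \in J_n$, then some $D_{t_k}$ lies in $[\tau - 2^{-n}, \tau)$; this is a time before $\rho$ at which $Y$ vanishes. Consequently, $Y_{\tau-} = 0$ and $\tau \leq \rho$ on $B$. Since $\rho$ avoids $\tau$, in fact $\tau < \rho$ on $B$, and \eqref{eq: Z} gives $Y_\tau = 0$ there. Hence $\Delta Y_\tau = 0$ on $B$, as required.
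\end{proof}

\begin{thebibliography}{DMM92}

\bibitem[AP16]{AP}
B.~Acciaio and I.~Penner, \emph{Characterization of max-continuous local martingales vanishing at infinity}, Electron. Commun. Probab. \textbf{21} (2016); arXiv:1412.1366.

\bibitem[Az\'e72]{Az}
J.~Az\'ema, \emph{Quelques applications de la th\'eorie g\'en\'erale des processus. I}, Invent. Math. \textbf{18} (1972), 293--336.

\bibitem[BSV12]{BSV}
M.~Beiglb\"ock, W.~Schachermayer and B.~Veliyev, \emph{A short proof of the Doob--Meyer theorem}, Stochastic Process. Appl. \textbf{122} (2012), 1204--1209; arXiv:1012.5292.

\bibitem[DMM92]{DMM}
C.~Dellacherie, B.~Maisonneuve and P.-A.~Meyer, \emph{Probabilit\'es et potentiel, Chapitres XVII \`a XXIV}, Hermann, Paris, 1992.

\bibitem[Jeu80]{Jeu}
T.~Jeulin, \emph{Semi-martingales et grossissement d'une filtration}, Lecture Notes in Mathematics 833, Springer, Berlin, 1980.

\bibitem[Kar14]{Kar}
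C.~Kardaras, \emph{On the characterisation of honest times that avoid all stopping times}, Stochastic Process. Appl. \textbf{124} (2014), 373--384; arXiv:1202.2882.

\bibitem[KS91]{KS}
I.~Karatzas and S.~E.~Shreve, \emph{Brownian motion and stochastic calculus}, second edition, Springer, New York, 1991.

\bibitem[Li18]{Li}
L.~Li, \emph{Characterisation of honest times and optional semimartingales of class-$(\Sigma)$}, arXiv:1801.03873, 2018.

\bibitem[Nik06]{Nik}
A.~Nikeghbali, \emph{An essay on the general theory of stochastic processes}, Probab. Surv. \textbf{3} (2006), 345--412; arXiv:math/0506581.

\bibitem[NP13]{NP}
A.~Nikeghbali and E.~Platen, \emph{A reading guide for last passage times with financial applications in view}, Finance Stoch. \textbf{17} (2013), 615--640.

\bibitem[NY06]{NY}
A.~Nikeghbali and M.~Yor, \emph{Doob's maximal identity, multiplicative decompositions and enlargements of filtrations}, Illinois J. Math. \textbf{50} (2006), 791--814; arXiv:math/0503386.

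\bibitem[Son16]{Song}
S.~Song, \emph{From Doob's maximal identity to Azema supermartingale}, arXiv:1602.04480, 2016.

\end{thebibliography}

\end{document}
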